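\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Monochromatic tight cycle partitions in hypergraphs\\ with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustamante, Corsten, Frankl, Pokrovskiy and Skokan extended theorems of P\'osa and S\'ark\"ozy to hypergraphs: every $r$-edge-colored $k$-uniform hypergraph with independence number $\alpha$ can be partitioned into a number of monochromatic tight cycles that depends only on $k$, $r$ and $\alpha$. Their bound comes from hypergraph regularity and is of tower type. We prove that $O_k(r\alpha^k\log^6(r\alpha))$ cycles suffice, whatever the number of vertices. This is the first polynomial bound, even for a single color. It is not far from optimal, as some hypergraphs require $\Omega_k(r\alpha^{k-1}/\log\alpha)$ cycles.
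\end{abstract}

\section{Introduction}

Suppose that a hypergraph has no large independent set and that its edges are colored with few colors. How many monochromatic cycles\footnote{A single vertex is regarded as a cycle throughout.} does it take to partition its vertex set?

For graphs, this question goes back to P\'osa \cite{posa}, who showed that a graph with independence number $\alpha$ has a partition into at most $\alpha$ cycles, where edges also count as cycles. Erd\H{o}s, Gy\'arf\'as and Pyber \cite{egp} proved that an $r$-edge-colored complete graph has a partition into $O(r^2\log r)$ monochromatic cycles, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{grss} reduced this to $O(r\log r)$ for large complete graphs. S\'ark\"ozy \cite{sarkozy} combined the two settings and obtained the bound $25(\alpha r)^2\log(\alpha r)$. Many related results are described in the survey \cite{survey}.

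In $k$-uniform hypergraphs, or \emph{$k$-graphs}, Gy\'arf\'as and S\'ark\"ozy \cite{gs} showed that a bounded number of loose cycles is enough. The case of \emph{tight} cycles, in which every $k$ cyclically consecutive vertices form an edge, turned out to be harder. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{bcfps} proved that here, too, the number of cycles is bounded in terms of $k$, $r$ and $\alpha$. This confirmed a conjecture of Gy\'arf\'as on complete $k$-graphs, but the proof uses hypergraph regularity and gives a bound of tower type. Bandyopadhyay and Lo \cite{bl} later showed that $(2r)^{2^{k+4}}+2^{k+8}r\log(2r)$ cycles suffice if the $k$-graph is complete and sufficiently large. For general $\alpha$ it has remained open, as far as we know, whether there is a polynomial bound like those of P\'osa and S\'ark\"ozy, even when $r=1$. We show that there is one.

\begin{theorem}\label{thm:main}
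For every $k\ge3$ there is a constant $C_k$ such that the following holds for all $r\ge1$ and $\alpha\ge2$. If the edges of a $k$-graph with independence number at most $\alpha$ are colored with $r$ colors, then its vertex set can be partitioned into at most
\[ C_k\,r\alpha^k\log^6(r\alpha) \]
monochromatic tight cycles.
\end{theorem}

Up to logarithmic factors, the dependence on $r$ is best possible. We do not determine the exponent of $\alpha$ exactly, but it cannot be smaller than $k-1$. In particular, the linear bound in P\'osa's theorem does not survive for tight cycles.

To see this, let $\alpha\ge k-1$. R\"odl and \v{S}i\v{n}ajov\'a \cite{rs} found $k$-graphs on $M$ vertices with independence number $O((M\log M)^{1/(k-1)})$ in which no two edges share $k-1$ vertices. Take one with $M=\Omega(\alpha^{k-1}/\log\alpha)$ vertices and independence number at most $\alpha/(k-1)$. Replace each vertex by a class made of $r$ non-empty cells, indexed by $\mathbb Z_r$. As edges, take all $k$-sets inside a class, and all transversals of $k$ classes that came from an edge. The resulting $k$-graph has independence number at most $\alpha$. Color each edge by the sum of the indices of its vertices. If two edges of the same color share $k-1$ vertices, then their remaining two vertices lie in the same cell. Hence a monochromatic tight cycle meets at most $k$ cells, and at least $rM/k=\Omega(r\alpha^{k-1}/\log\alpha)$ cycles are needed.

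The main idea of our proof comes from the work of Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and Sudakov \cite{kmnss} on monochromatic cycle covers in random graphs. To cover a small set of leftover vertices, they climb through a sequence of levels while maintaining one set that is reached in every color from a different vertex. At each step they pass to a subset with a fixed color pattern, and any repeated color gives a robust monochromatic connection. In our version the common set consists of independent transversals of the levels. A leftover vertex repeats a pattern that we can already connect, or it supplies a new pattern, or it extends the transversals by one level. The last two alternatives can occur only polynomially often.

We also use nested absorbers, as in \cite{sarkozy,bcfps}, and absorbers that can give up any set of a prescribed size, in the spirit of \cite{montgomery,bl}. The use of expansion to find tight cycles follows Sudakov and Tomon \cite{st} and Letzter \cite{letzter}. No regularity lemma is needed.

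\paragraph{Structure of the paper}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two key lemmas, one that shrinks the set of uncovered vertices rapidly and one that applies once this set is very small. Section~\ref{sec:tools} develops the tools for building tight cycles. The key lemmas are proved in Sections~\ref{sec:approx} and~\ref{sec:small}, and we end with some open problems.

\paragraph{Notation}
We write $[j]=\{1,\dots,j\}$. Logarithms are natural unless a base is shown, and implicit constants may depend on $k$. A \emph{tight path} is a sequence of distinct vertices in which every $k$ consecutive ones form an edge. From now on, all paths and cycles are tight and monochromatic, and disjoint means vertex-disjoint. We often identify a tuple with its set of vertices. For a set $\tau$ of coordinates, $z_\tau$ is the corresponding subtuple of $z$. If $S$ is a set of tuples, then $V(S)$ is the set of vertices occurring in them.

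\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix an $r$-edge-colored $k$-graph $H$ with independence number at most $\alpha$, and put
\[ \lambda=r\alpha^{k-1}. \]
Our aim is a partition into $O(\alpha\lambda\log^6\lambda)$ cycles. By adding unused colors, we may assume that $\lambda$ is sufficiently large in terms of $k$. Note that $\alpha\le\sqrt\lambda$.

\begin{definition}[Towers]
Let $A_1,\dots,A_j$ be disjoint vertex sets, called \emph{levels}, and let $S\subseteq A_1\times\dots\times A_j$ be non-empty. An \emph{$i$-line} of $S$ is a maximal set of tuples of $S$ that agree outside coordinate $i$. For a vector $D=(D_1,\dots,D_j)$ of positive reals, $S$ is \emph{$D$-thick} if every $i$-line has at least $D_i$ elements, for every $i$. Its \emph{width} is then $\Delta=\min_iD_i$ and its \emph{density} is $d=\min_iD_i/|A_i|$. A \emph{$D$-tower} is a $D$-thick set whose tuples are all independent in $H$.
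\end{definition}

A tower has at most $\alpha$ levels. We allow $j=0$, in which case $S$ consists of the empty tuple, $\Delta=\infty$ and $d=1$. A $D$-thick set $S$ has at least $\prod_iD_i$ elements, by induction on $j$. It has at most $|S|/D_i$ lines in direction $i$, so each vertex of $A_i$ is in at most $|S|/D_i$ tuples. It follows that
\begin{equation}\label{eq:delete}
\text{if $\textstyle\sum_i|F\cap A_i|/D_i\le1/2$, then the tuples of $S$ avoiding $F$ form a $(D/2)$-thick set.}
\end{equation}
For a tower $S$ and a vertex $u$ outside its levels, let $y_S(u)$ be the proportion of $z\in S$ for which $z\cup\{u\}$ is independent. For a set $U$ of such vertices, put
\[ W_S(U)=\sum_{u\in U}y_S(u)^2. \]
A family of disjoint cycles is \emph{economical} for $S$ and $U$ if it lies in $U\cup V(S)$ and uses at most $\lambda^{21}$ vertices of $V(S)$ for each vertex of $U$ that it covers.

An \emph{absorber of capacity $m$} is a vertex set $Z$ with a \emph{reservoir} $A\subseteq Z$ of size at least $m$, such that $Z\setminus A'$ has a partition into at most $\log^4\lambda$ cycles whenever $A'\subseteq A$ and $|A'|\le m$. The following facts are proved in Section~\ref{sec:tools}.

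\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item Let $S$ be $D$-thick with at most $\alpha$ levels, and let $B$ be a non-empty set disjoint from them. Every subset of $S\times B$ of size at least $\rho|S||B|$, where $\rho>0$, contains a $\frac\rho\lambda(D,|B|)$-thick set.
\item For every constant $C$, each set of $N$ vertices contains $O(\lambda\log^6\lambda)$ disjoint cycles that cover all but at most $N/\lambda^C$ of its vertices.
\item There is a constant $b=b(k)$ such that each set of $N\ge\lambda^b$ vertices contains an absorber with at most $N/2$ vertices and capacity at least $N/\lambda^b$.
\end{enumerate}
\end{lemma}

Put $a=2b+100$. In both key lemmas, $S$ is a $D$-tower of width $\Delta$ and density at least $e^{-\lambda^3}$, and $U$ is a non-empty set disjoint from its levels.

\begin{lemma}\label{lem:approx}
If $\lambda^{100}\le K\le\min\{\Delta/|U|,\,2|U|,\,e^{\lambda^2}\}$, then there is an economical family of at most $\lambda$ cycles that covers all but at most $W_S(U)+K^{-1/20}|U|$ vertices of $U$.
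\end{lemma}

\begin{lemma}\label{lem:small}
If $\Delta\ge e^{\lambda^2}|U|$, then there are an economical family $\mathcal C$ of at most $\lambda$ cycles, a family of at most $\lambda$ disjoint absorbers inside $U$, and a $\lambda^{-2\lambda}D$-tower $S'\subseteq S$ avoiding $\mathcal C$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The cycles meet each of these absorbers only in its reservoir, and in no more vertices than its capacity.
\item The set $U'$ of vertices of $U$ that lie in none of the cycles and absorbers satisfies $|U'|<\lambda^a$ or $W_{S'}(U')\ge|U'|/8$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We maintain a family of disjoint cycles, a family of disjoint absorbers that the cycles meet only in their reservoirs, and a $D$-tower $S$. The levels of $S$ are some of the reservoirs, and its tuples avoid the cycles. The set $U$ of vertices in no cycle or absorber will always satisfy
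\begin{equation}\label{eq:inv}
\Delta\ge\lambda^a|U|.
\end{equation}
Initially $U=V(H)$ and $S$ has no levels. As soon as $|U|<\lambda^a$, we partition $U$ into cycles by Lemma~\ref{lem:basic}(b) and stop. Until then we put
\[ K=\min\{\Delta/|U|,\,|U|,\,e^{\lambda^2}\}\ge\lambda^a \qquad\text{and}\qquad W=W_S(U), \]
and we perform one of three steps. Each step will multiply the density of $S$ by at least $e^{-\lambda^2}$, so the key lemmas are applicable during the first $\lambda$ steps. We will see that the process ends earlier.

\medskip\noindent\emph{Step 1, performed if $W\ge K^{-1/20}|U|$.}
Let $N(y)$ be the number of $u\in U$ with $y_S(u)\ge y$. As $W=\int_0^12yN(y)\,dy$, there is a $y\in(0,1]$ with $yN(y)\ge W/2$. Then $y\ge K^{-1/20}/2$ and $N(y)\ge|U|^{19/20}/2\ge\lambda^b$. Among these $N(y)$ vertices, take an absorber $Z$ with $|Z|\le|U|/2$ and capacity at least $N(y)/\lambda^b$. Call its reservoir $A$. At least $y|S||A|$ elements of $S\times A$ are independent, so Lemma~\ref{lem:basic}(a) gives a $\frac y\lambda(D,|A|)$-tower $S^+$ with one more level.

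Next, apply Lemma~\ref{lem:approx} to the old tower $S$ and to $U\setminus Z$. This leaves at most $2W$ vertices of $U\setminus Z$ uncovered. The new cycles avoid $A$, and they use at most $\lambda^{21}|U|\le y\Delta/(2\lambda)$ vertices of the old levels. By \eqref{eq:delete}, the tuples of $S^+$ avoiding them form a $\frac y{2\lambda}(D,|A|)$-tower, which becomes the new $S$. Its width is at least $W/(4\lambda^{b+1})$, because $y\Delta/(2\lambda)\ge|U|\ge W$ and $y|A|\ge W/(2\lambda^b)$. Finally, use Lemma~\ref{lem:basic}(b) to cover all but at most $2W/\lambda^{a+b+3}$ of the remaining vertices. This restores \eqref{eq:inv}, and the capacity of $Z$ is at least $\lambda^{21}$ times the size of the new set $U$.

\medskip\noindent\emph{Step 2, performed if $W<K^{-1/20}|U|$ and $K<e^{\lambda^2}$.}
Apply Lemma~\ref{lem:approx} and delete the tuples that meet the new cycles. By \eqref{eq:delete}, we may replace $D$ by $D/2$. The size of $U$ is multiplied by at most $2K^{-1/20}$. Hence $\Delta/|U|$ grows and $|U|$ shrinks, each by a factor of at least $K^{1/25}$.

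\medskip\noindent\emph{Step 3, performed if $W<K^{-1/20}|U|$ and $K=e^{\lambda^2}$.}
Apply Lemma~\ref{lem:small}, and replace $S$ and $U$ by $S'$ and $U'$. Since $\lambda^{-2\lambda}e^{\lambda^2}\ge\lambda^a$, condition \eqref{eq:inv} still holds. By (ii), we now either stop or perform Step~1.

\medskip
Step~1 occurs at most $\alpha$ times, and so Step~3 also occurs at most $\alpha$ times. In Step~2, either $K=\Delta/|U|$ and $\log(\Delta/|U|)$ grows from a value below $\lambda^2$ by a factor of at least $26/25$, or $K=|U|$ and $\log|U|$ drops from a value below $\lambda^2$ to at most $24/25$ of that value. Thus Step~2 occurs only $O(\log\lambda)$ times in a row. The process therefore stops after $O(\alpha\log\lambda)<\lambda$ steps, having produced $O(\alpha\lambda\log^6\lambda)$ cycles and $O(\alpha\lambda)$ absorbers.

No absorber has lost more vertices than its capacity. For those from Step~3 this is (i), as they are never used again. An absorber from Step~1 is used only by later economical families, and we made its capacity large enough for them. So what remains of each absorber has a partition into at most $\log^4\lambda$ cycles, and the theorem follows.
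\end{proof}

\section{Tools and preliminaries}\label{sec:tools}

\subsection{Mixing in thick sets}

Let $G\subseteq A_1\times\dots\times A_h$ be non-empty. Let $\Pi_i$ be the transition matrix that moves an element of $G$ to a uniformly random element of its $i$-line. This is an orthogonal projection on $\mathbb R^G$. The doubly stochastic matrix $\Pi=\Pi_1\cdots\Pi_h$ describes a \emph{sweep}, in which the coordinates are resampled in order, and its transpose describes a sweep in reverse order. We say that $G$ \emph{mixes in time $t$} if
\[ \frac1{2|G|}\le\Pi^s(e,f)\le\frac2{|G|}\qquad\text{for all $e,f\in G$ and $s\ge t$.} \]
We need the discrete Cheeger inequality.

\begin{theorem}[Sinclair and Jerrum \cite{sj}]\label{thm:cheeger}
Let $Q$ be a symmetric stochastic matrix indexed by a finite set $G$. Suppose that $\sum_{e\in X,f\notin X}Q(e,f)\ge\varphi|X|$ whenever $|X|\le|G|/2$, where $\varphi>0$. Then $\langle x,(I-Q)x\rangle\ge\varphi^2\|x\|^2/2$ for every $x\in\mathbb R^G$ with sum zero.
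\end{theorem}

The next lemma implies Lemma~\ref{lem:basic}(a), since $2(\alpha+1)\le\lambda$. It is important that the mixing time does not depend on the sizes of the levels.

\begin{lemma}\label{lem:mix}
Let $S\subseteq A_1\times\dots\times A_{h-1}$ be $D$-thick with density $d$, and let $A_h$ be a further non-empty level. Suppose that $G_0\subseteq S\times A_h$ has at least $\rho|S||A_h|>0$ elements, and put $\gamma=\rho/(2h)$. Then $G_0$ contains a $\gamma(D,|A_h|)$-thick set $G$ that mixes in time $O\big(h^6\log^3(1/(\gamma d))\big)$.
\end{lemma}

\begin{proof}
Write $E=\gamma(D,|A_h|)$ and $\delta=\gamma d\le1/2$, so that $E_i\ge\delta|A_i|$ for all $i$. For $X\subseteq G_0$, let $\omega(X)$ be the total weight of the lines of $X$, where an $i$-line has weight $2E_i$. The set $G_0$ has at most $|S||A_h|/D_i$ lines in each direction $i<h$, and at most $|S|$ lines in direction $h$. Hence $\omega(G_0)\le2\gamma h|S||A_h|\le|G_0|$.

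Put $\theta=1/(2h\log_2(1/\delta))$, and choose a non-empty $G\subseteq G_0$ that maximizes $|G|^{1-\theta}/\omega(G)$. With $g=|G|$ and $\kappa=g/\omega(G)$, every $X\subseteq G$ satisfies
\begin{equation}\label{eq:max}
\kappa\,\omega(X)\ge g^\theta|X|^{1-\theta}\ge|X|.
\end{equation}
Apply this to the complement of an $i$-line $\Lambda$. We get $g-2\kappa E_i\ge g-|\Lambda|$, so $G$ is $2\kappa E$-thick. In particular, $g\ge(\kappa\delta)^h|G_0|$. Comparing $G$ with $G_0$ now gives $\kappa\ge(g/|G_0|)^\theta\ge\kappa^{h\theta}/\sqrt2$. As $h\theta\le1/2$, this forces $\kappa\ge1/2$, and so $G$ is $E$-thick.

Now let $X\subseteq G$ have at most $g/2$ elements, and put $\partial=\sum_\Lambda\min\{|\Lambda\cap X|,|\Lambda\setminus X|\}$, where the sum is over all lines of $G$. Delete from each line the smaller of its two parts, breaking ties arbitrarily. Let $X_1\subseteq X$ and $X_2\subseteq G\setminus X$ be what is left. No line meets both of them, so $\omega(X_1)+\omega(X_2)\le\omega(G)$, and \eqref{eq:max} gives $2^\theta|X_1|+|X_2|\le g$. We also have $|X_1|+|X_2|\ge g-\partial$ and $|X_1|\ge|X|-\partial$. Therefore $\partial\ge(1-2^{-\theta})|X|\ge\theta|X|/2$.

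Since $|\Lambda\cap X||\Lambda\setminus X|/|\Lambda|$ is at least half of the corresponding minimum, Theorem~\ref{thm:cheeger} applies to $Q=\frac1h\sum_i\Pi_i$ with $\varphi=\theta/(4h)$. So for every $x$ with sum zero,
\[ \sum_i\|x-\Pi_ix\|^2=h\langle x,(I-Q)x\rangle\ge\frac{\theta^2}{32h}\|x\|^2. \]
Put $x_0=x$ and $x_i=\Pi_ix_{i-1}$. By Pythagoras, $\xi:=\|x\|^2-\|x_h\|^2=\sum_i\|x_{i-1}-x_i\|^2$. As $x_i$ is in the range of $\Pi_i$, we have $\|x-\Pi_ix\|^2\le\|x-x_i\|^2\le h\xi$. Thus $\xi\ge\theta^2\|x\|^2/(32h^3)$. It follows that $\Pi$ has norm at most $\exp(-\theta^2/(64h^3))$ on the vectors with sum zero.

Finally, every entry of $\Pi$ is at most $1/\prod_iE_i\le\delta^{-h}/g$, so each row and column of $\Pi$ has squared norm at most $\delta^{-h}/g$. By Cauchy--Schwarz,
\[ \Big|\Pi^s(e,f)-\frac1g\Big|\le\exp\Big(-\frac{(s-2)\theta^2}{64h^3}\Big)\frac{\delta^{-h}}g. \]
This is at most $1/(2g)$ once $s$ exceeds a suitable constant times $h^6\log^3(1/\delta)$.
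\end{proof}

\subsection{Routes}

Let $S$ be thick with $j$ levels. A \emph{pattern} is a pair $(\tau,c)$, where $\tau$ is a $(k-1)$-subset of $[j]$ and $c$ is a color. If $j\le\alpha$, then there are at most $\lambda/2$ patterns. For $z\in S$ and a vertex $u$ outside the levels, $(z,u)$ \emph{has pattern} $(\tau,c)$ if $z_\tau\cup\{u\}$ is an edge of color $c$. A \emph{$(\tau,c)$-path over $S$} is a path of color $c$ with at least $2k-1$ vertices that begins with $z_\tau$ and ends with $z'_\tau$, for some $z,z'\in S$.

A \emph{$(\tau,c)$-route} is a thick set $G\subseteq S\times A_h$, where $h=j+1$, all of whose elements have pattern $(\tau,c)$. Its \emph{shadow} is its projection to $S$. If $G$ is $E$-thick, then its shadow is $(E_1,\dots,E_j)$-thick.

Suppose that we start from an element of $G$ and replace the coordinates in $\tau\cup\{h\}$ one by one in cyclic order, always by a new vertex and without leaving $G$. Then the new vertices form a path of color $c$. Hence, for $p\ge1$ and a set $F$ disjoint from $A_h$, we can build greedily a $(\tau,c)$-path over the shadow that avoids $F$, has $p$ vertices in $A_h$ and has $p+1$ vertices in each $A_i$ with $i\in\tau$, provided that
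\begin{equation}\label{eq:greedy}
\lceil E_h\rceil\ge p\qquad\text{and}\qquad E_i\ge|F\cap A_i|+p+1\quad\text{for all }i\in\tau.
\end{equation}

\begin{lemma}\label{lem:paths}
Let $S$ be $D$-thick with at most $\alpha$ levels. Let $B$ be a non-empty set such that each $u\in B$ has pattern $(\tau,c)$ with at least $\rho|S|$ tuples of $S$. Let $F$ be disjoint from $B$, and suppose that $\rho D_i/\lambda\ge|F\cap A_i|+2|B|$ for all $i$. Then $B$ can be covered by at most $1+(\lambda/\rho)\log|B|$ disjoint $(\tau,c)$-paths over $S$. They avoid $F$, each of them meets $B$, and their other vertices lie in $V(S)$ and number at most $2k|B|$.
\end{lemma}

\begin{proof}
Let $B'$ be the uncovered part of $B$. Lemma~\ref{lem:basic}(a) gives a $\frac\rho\lambda(D,|B'|)$-thick $(\tau,c)$-route in $S\times B'$. By \eqref{eq:greedy}, it yields a new path through $p=\lceil\rho|B'|/\lambda\rceil$ vertices of $B'$, which uses at most $2p$ vertices from each level in $\tau$. After $s$ such paths, at most $e^{-\rho s/\lambda}|B|$ vertices are uncovered.
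\end{proof}

A route that mixes can join any few paths over its shadow into one cycle.

\begin{lemma}\label{lem:thread}
Let $G\subseteq A_1\times\dots\times A_h$ be an $E$-thick $(\tau,c)$-route that mixes in time $t$. Take $m\ge1$ disjoint $(\tau,c)$-paths over its shadow, and a set $F$ disjoint from them. Let $x_i$ be the number of vertices of $A_i$ that are in $F$ or on the paths. If
\[ E_i\ge60ht(x_i+tm)\qquad\text{for all }i\in[h], \]
then some cycle of color $c$ contains all the paths and avoids $F$. It has exactly $m(3kt-k+1)$ further vertices. These lie in $V(G)$, and at most $3tm$ of them lie in any one $A_i$.
\end{lemma}

\begin{proof}
Order the paths cyclically and connect each to the next, one at a time. Suppose that a path ends with $z_\tau$, where $z$ is in the shadow, and that the next one begins with $f_\tau$, where $f\in G$. Choose $e=(z,v)\in G$ such that $v$ is unused and not in $F$. Let $F'$ consist of $F$, $v$ and all vertices used so far. Then $|F'\cap A_i|\le x_i+3tm$.

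Give each sequence $e=e_0,e_1,\dots,e_{3t}=f$ in $G$ the weight $\prod_s\Pi(e_{s-1},e_s)$. The total weight is at least $1/(2|G|)$. Fix $i$ and $0<s<s'<3t$, and consider the sequences in which $e_s$ and $e_{s'}$ have the same $i$-th coordinate. One of the gaps $s$, $s'-s$ and $3t-s'$ is at least $t$, and we bound its transition probability by $2/|G|$. The other two gaps describe sweeps run forwards from $e$ or backwards from $f$, which generate $e_s$ and $e_{s'}$ in some order. Given the past, a sweep in either direction puts any specified vertex in coordinate $i$ with probability at most $1/E_i$. So these sequences have total weight at most $2/(|G|E_i)$.

In the same way, the sequences in which the $i$-th coordinate of $e_s$ lies in $F'$ have total weight at most $2|F'\cap A_i|/(|G|E_i)$. The sum of all these bounds is at most
\[ \frac2{|G|}\sum_{i=1}^h\frac{3t(x_i+3tm)+9t^2/2}{E_i}\le\frac2{|G|}\cdot\frac{14}{60}<\frac1{2|G|}. \]
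Hence there is a sequence of positive weight in which $e_1,\dots,e_{3t-1}$ are pairwise disjoint and avoid $F'$. Between the two paths, insert $v$ followed by the restrictions of $e_1,\dots,e_{3t-1}$ to $\tau\cup\{h\}$. Any $k$ consecutive vertices that include an inserted vertex are the restriction of a tuple visited during the sweeps, so they form an edge of color $c$.
\end{proof}

\subsection{Long cycles and absorbers}

\begin{proof}[Proof of Lemma \ref{lem:basic}(b)]
Consider a set of $N\ge\lambda$ vertices that spans $e$ edges. Keep each vertex with probability $2\alpha/N$, and then remove a vertex from each surviving edge. This shows that $2\alpha-(2\alpha/N)^ke\le\alpha$, so some color $c$ appears on at least $N^k/(2^k\lambda)$ edges. By averaging, there are disjoint subsets $V_1,\dots,V_k$ of size $n=\lfloor N/k\rfloor$ such that at least $n^k/(2\lambda)$ of their transversals are edges of color $c$.

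Apply Lemma~\ref{lem:mix} with $S=V_1\times\dots\times V_{k-1}$ and $\gamma=1/(4k\lambda)$. We obtain a $([k-1],c)$-route $G\subseteq V_1\times\dots\times V_k$ that mixes in time $t=\Theta(\log^3\lambda)$ and whose lines all have size at least $\gamma n$. Put $L=480k^2t$. We claim that
\begin{equation}\label{eq:long}
\text{any $N$ vertices span a cycle of length $\ell$, if $k\mid\ell$ and $L\le\ell\le N/(\lambda L)$.}
\end{equation}
Indeed, let $p=\ell/k-3t$. Then $\gamma n\ge60t\ell\ge60kt(p+1+t)$. So \eqref{eq:greedy} gives a path on $k(p+1)-1$ vertices, and Lemma~\ref{lem:thread} closes it to a cycle on $\ell$ vertices.

As long as at least $2\lambda L^2$ vertices are uncovered, \eqref{eq:long} lets us cover a proportion of at least $1/(2\lambda L)$ of them by one cycle. After $O(\lambda L\log\lambda)$ cycles we are done, or fewer than $2\lambda L^2$ vertices remain. In the latter case we take them as single vertices.
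\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}(c)]
We keep the notation of the previous proof, and put
\[ \sigma=\gamma^k,\qquad q=\Big\lfloor\frac{\sigma n}\lambda\Big\rfloor,\qquad \beta=\Big(\frac\sigma{8k}\Big)^{2k-1},\qquad m=\Big\lfloor\frac{\beta q}{2\lambda L}\Big\rfloor. \]
For a suitable $b=b(k)$, the assumption $N\ge\lambda^b$ gives $m\ge N/\lambda^b$. As $|G|\ge\sigma n^k$, there is a $q$-set $Y\subseteq V_k$ such that at least $\sigma n^{k-1}q$ elements of $G$ end in $Y$.

We first find pairwise disjoint tuples $w_1,w_1',\dots,w_q,w_q'$ in the shadow of $G$, and sets $Y_i\subseteq Y$ of size at least $\beta q$, such that $w_i\,v\,w_i'$ is a path of color $c$ for each $v\in Y_i$. The tuples chosen before step $i$ meet a proportion of at most $2kq/n\le\sigma/2$ of $V_1\times\dots\times V_{k-1}\times Y$. By Lemma~\ref{lem:mix}, the elements of $G$ that end in $Y$ and avoid these tuples contain a $\gamma'(n,\dots,n,q)$-thick set, where $\gamma'=\sigma/(4k)$. This set has at least $(\gamma')^kn^{k-1}q$ elements $(w,v)$, and within it each of them extends to at least $(\gamma'n/2)^{k-1}$ paths $w\,v\,w'$. So some pair $w,w'$ occurs with at least $\beta q$ vertices $v$, as required.

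For $I\subseteq[q]$, write $Y(I)=\bigcup_{i\in I}Y_i$. Take a minimal non-empty $I$ with $|Y(I)|<|I|+m$. It exists because $[q]$ has this property, and $|I|\ge2$ because $\beta q\ge m+1$. Remove one element of $I$ to get $J$, and put $A=Y(J)$. By minimality, $|Y(J')|\ge|J'|+m$ for all non-empty $J'\subseteq J$, and hence $|A|=|J|+m$. By Hall's theorem, for every $m$-set $A''\subseteq A$ the sets $Y_i$ with $i\in J$ have distinct representatives $v_i$ that exhaust $A\setminus A''$.

Fix one such choice, and join the paths $w_i\,v_i\,w_i'$ with $i\in J$ into a cycle that contains no other vertex of $Y$. Lemma~\ref{lem:thread} allows this, as $\gamma n\ge60kt(2q+tq)$. Let $Z$ consist of $A$ and the vertices of this cycle, so that $|Z|\le(1+2k+3kt)q\le N/2$. By changing the representatives, we see that $Z\setminus A''$ is the vertex set of a cycle for every $m$-set $A''\subseteq A$.

Now let $A'\subseteq A$ have size at most $m$. Since $|A\setminus A'|\ge\beta q/2\ge\lambda Lm$, by \eqref{eq:long} we can cover exactly $m-|A'|$ vertices of $A\setminus A'$ using at most one cycle and at most $L+k$ single vertices. One more cycle covers the rest of $Z\setminus A'$. In total we have used fewer than $\log^4\lambda$ cycles.
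\end{proof}

In the next two sections, all routes come from Lemma~\ref{lem:mix} with $h\le\lambda/2$ and $\log(1/(\gamma d))\le2\lambda^3$. They therefore mix in time
\[ T=\lambda^{20}. \]
If a set $B$ is covered by paths from Lemma~\ref{lem:paths}, and these are joined by Lemma~\ref{lem:thread}, then the resulting cycle has at most $(2k+3kT)|B|\le\lambda^{21}|B|$ vertices outside $B$. This is why our families will be economical.

\section{Approximate covering -- proof of Lemma \ref{lem:approx}}\label{sec:approx}

The plan is to pick two random tuples of $S$ and to use one cycle for each tuple and each pattern. Most vertices that form an edge with one of the two tuples will be covered. Put $\eta=K^{-1/10}$.

We begin by setting aside a set $R\subseteq U$ of size $\lceil\eta|U|\rceil$ for making connections. Call $z\in S$ \emph{rich} for a pattern if it has this pattern with at least $\eta|R|$ vertices of $R$. Fix $z$ and a pattern, and choose $R$ and then $u\in U\setminus R$ uniformly at random. Given the set $R\cup\{u\}$, the vertex $u$ is a uniform element of it. So the probability that $(z,u)$ has the pattern while $z$ is not rich for it is at most $(\eta|R|+1)/(|R|+1)\le2\eta$. We may therefore fix $R$ so that, for uniform $z\in S$ and $u\in U\setminus R$, this happens for some pattern with probability at most $\lambda\eta$.

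For each pattern, we next choose routes in $S\times R$ with disjoint shadows. Suppose that at least $\eta|S|$ rich tuples lie outside the shadows chosen so far. They have the pattern in at least $\eta^2|S||R|$ pairs, and among these pairs Lemma~\ref{lem:mix} finds another route. All routes obtained in this way are $\frac{\eta^2}\lambda(D,|R|)$-thick.

A pair $(z,u)\in S\times(U\setminus R)$ \emph{fails} if, for some pattern that it has, one of the following holds:
\begin{itemize}
\item $z$ is not rich;
\item $z$ is rich but lies in no shadow;
\item $z$ lies in a shadow $\Sigma$, but $u$ has the pattern with fewer than $\eta|\Sigma|$ tuples of $\Sigma$.
\end{itemize}
For a given pattern and a uniform pair, the second and third events each have probability at most $\eta$. For the third, we use that the shadows are disjoint. As there are at most $\lambda/2$ patterns, a uniform pair fails with probability at most $2\lambda\eta$.

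Choose $z^1,z^2\in S$ independently and uniformly, and \emph{select} the routes whose shadow contains one of them. At most $\lambda$ routes are selected. Let $u\in U\setminus R$, and suppose that $z^s\cup\{u\}$ is not independent. Since $z^s$ is independent, $(z^s,u)$ has some pattern. Unless this pair fails, there is a selected route for this pattern such that $u$ has the pattern with at least an $\eta$-proportion of its shadow. We assign $u$ to one such route whenever possible.

Both $z^1\cup\{u\}$ and $z^2\cup\{u\}$ are independent with probability $y_S(u)^2$. Hence, for some choice of $z^1$ and $z^2$, the number of unassigned vertices, including those of $R$, is at most
\[ W_S(U)+4\lambda\eta|U|+|R|\le W_S(U)+K^{-1/20}|U|. \]

Treat the selected routes one after another. For each, cover the vertices assigned to it by applying Lemma~\ref{lem:paths} to its shadow with $\rho=\eta$. Then join the paths by Lemma~\ref{lem:thread}. In both applications we avoid all earlier cycles.

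It remains to check the hypotheses. At most $\lambda^{21}|U|$ vertices of the levels are ever used, while $\eta^3D_i/\lambda^2\ge K^{7/10}|U|/\lambda^2\ge\lambda^{68}|U|$. This suffices for both lemmas in the coordinates of $S$. Each route has at most $m=2\lambda\eta^{-1}\log|U|$ paths, so at most $3\lambda Tm$ vertices of $R$ are ever used. In the last coordinate it is thus enough to have
\[ \eta^3|U|/\lambda\ge60\lambda T\cdot4\lambda Tm,\qquad\text{that is,}\qquad \eta^4|U|\ge480\lambda^{44}\log|U|. \]
This holds because $\eta^4|U|\ge|U|^{3/5}/2$ and $|U|\ge\lambda^{100}/2$. \qed

\section{Covering a very small set -- proof of Lemma \ref{lem:small}}\label{sec:small}

\subsection{Proof overview}

Lemma~\ref{lem:approx} may leave some vertices uncovered, and repeating it until none remain could take a number of cycles that grows with $|U|$. Here we use the idea of \cite{kmnss} instead. We build routes with distinct patterns whose shadows are nested, so that one tower lies in all of them. Any vertex that often has one of these patterns with this tower can be put on the corresponding cycle. If many vertices often have a new pattern, then we use some of them to build a new route. This makes the tower thinner by a polynomial factor, which we can afford for all the patterns because $\Delta/|U|$ is exponentially large.

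\subsection{Building the routes}

A vertex is \emph{popular} for a pattern in a tower if it has this pattern with a proportion of at least $1/(2\lambda)$ of the tuples. We construct towers $S=S_0\supseteq S_1\supseteq\cdots$ and sets $U=U_0\supseteq U_1\supseteq\cdots$. At stage $s$, exactly $s$ patterns will have a route, $S_s$ will be $(2\lambda^2)^{-s}D$-thick, and no vertex of $U_s$ will be popular in $S_s$ for a pattern that has a route.

Stop if $|U_s|<\lambda^a$, or if at least half of the vertices of $U_s$ are popular in $S_s$ for no pattern. Otherwise, at least $|U_s|/\lambda$ of them are popular for the same pattern $(\tau,c)$, which has no route yet. By Lemma~\ref{lem:basic}(c), these vertices contain an absorber $Z_s$ of capacity at least $|U_s|/\lambda^{b+1}$. Let $R_s$ be its reservoir.

Lemma~\ref{lem:mix} with $\rho=1/(2\lambda)$ gives a $(\tau,c)$-route $G_s\subseteq S_s\times R_s$. Its shadow is $(2\lambda^2)^{-s-1}D$-thick, and its lines in the last direction have size at least
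\begin{equation}\label{eq:anchor}
|R_s|/(2\lambda^2)\ge|U_s|/(2\lambda^{b+3}).
\end{equation}
Let $S_{s+1}$ be this shadow. If a vertex of $U_s\setminus Z_s$ is popular in $S_{s+1}$ for the pattern of one of $G_0,\dots,G_s$, then assign it to one such route. Let $U_{s+1}$ be the set of unassigned vertices of $U_s\setminus Z_s$.

The construction stops at some stage $s^*\le\lambda/2$. So all the towers $S_s$ are $2\lambda^{-2\lambda}D$-thick, and their width is at least $\lambda^{50}|U|$.

\subsection{Building the cycles}

Consider the routes one after another. The vertices assigned to $G_s$ all lie in $U_s$, and they come in at most $\lambda/2$ batches, one for each stage $s'\ge s$. The batch of stage $s'$ is popular in $S_{s'+1}$, which is contained in the shadow of $G_s$. Apply Lemma~\ref{lem:paths} to each non-empty batch and its tower, with $\rho=1/(2\lambda)$. This covers the vertices assigned to $G_s$ by
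\[ m\le\lambda^4\log|U_s| \]
paths over the shadow of $G_s$. If $m\ge1$, join them into a cycle by Lemma~\ref{lem:thread}. Throughout, we avoid all vertices used earlier.

At most $\lambda^{21}|U|$ vertices of the levels are ever used, so the lower bound $\lambda^{50}|U|$ on the width verifies the hypotheses of both lemmas in the coordinates of $S$. The reservoir $R_s$ is used only for the connections through $G_s$. Since $|U_s|\ge\lambda^{2b+100}$, we have
\[ \frac{|U_s|}{2\lambda^{b+3}}\ge60\lambda^{45}\log|U_s|\ge60\lambda T^2m. \]
By \eqref{eq:anchor}, this verifies the remaining hypothesis of Lemma~\ref{lem:thread}. It also shows that $3Tm$ is at most the capacity of $Z_s$, which proves (i).

Let $\mathcal C$ be the family of these cycles, and let $S'$ consist of the tuples of $S_{s^*}$ that avoid them. By \eqref{eq:delete}, $S'$ is a $\lambda^{-2\lambda}D$-tower. Moreover $|S'|\ge3|S_{s^*}|/4$, because each vertex lies in at most $|S_{s^*}|/(\lambda^{50}|U|)$ tuples of $S_{s^*}$.

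The set $U'$ in (ii) equals $U_{s^*}$. If $|U'|\ge\lambda^a$, then at least half of its vertices $u$ are popular in $S_{s^*}$ for no pattern. For such a vertex, $z\cup\{u\}$ contains an edge for at most $|S_{s^*}|/4$ tuples $z\in S_{s^*}$, and so $y_{S'}(u)\ge1/2$. Hence $W_{S'}(U')\ge|U'|/8$, which proves (ii). \qed

\section{Concluding remarks}

We have shown that, up to logarithmic factors, the number of monochromatic tight cycles needed in the worst case lies between $r\alpha^{k-1}$ and $r\alpha^k$. Several questions remain.
\begin{itemize}
\item We expect that $k-1$ is the correct exponent of $\alpha$. Our proof pays about $r\alpha^{k-1}$ cycles for each of up to $\alpha$ levels, and it would be enough to share these cycles among the levels.

\item We have not optimized the power of the logarithm. For complete graphs, Li and Wang \cite{lw} proved that $(1-o(1))r\log\log r$ cycles can be necessary, so one should not expect a bound that is exactly linear in $r$.

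\item Does a similar bound hold for local colorings, in which any number of colors may be used but each $(k-1)$-set lies in edges of at most $r$ colors? Our argument relies on a bound for the total number of patterns, and this is no longer available.
\end{itemize}

\end{document}
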